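# Complete coarsening and exact width of a limited-mobility growth model with a kinetic barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of limited-mobility models with a kinetic barrier [Pereira *et al.*, arXiv:1902.03211] indicated independent mounds of saturated size, a growth exponent $\beta=1/2$ and a small out-of-plane current. We study the Das Sarma–Tamborenea model with this barrier rigorously. On a chain or square lattice of dimension $d$ with $V$ sites and $N_s\le d$ diffusion steps, the mounds merge until a single one remains, and the width obeys $w^2/t\to1-(1+2N_s)/V$. In one dimension the characteristic length reaches a finite fraction of the substrate, and for $N_s=1$ the exponent $\beta=1/2$ also holds when the infinite-size limit is taken first. On these substrates the asymptotic current vanishes if and only if $N_s\le d$.

## I. Introduction

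Films grown far from equilibrium often develop three-dimensional mounds [1,2]. The usual cause is an Ehrlich–Schwoebel barrier [3], which hinders descent from terraces. When interlayer transport is strongly suppressed, the standard picture is an array of "wedding cakes" of fixed lateral size, with a squared width proportional to time [4,5]. In other regimes, deposition noise helps mounds to merge [6].

Limited-mobility models, in which only the last deposited particle moves, are the simplest setting for these questions. The best known are those of Wolf and Villain (WV) [7] and Das Sarma and Tamborenea (DT) [8], and both form mounds when a step barrier is added [9]. Leal *et al.* [10] introduced a purely kinetic barrier: an adatom crosses a step of height $n$ by a random walk along its wall, and succeeds with probability $1/n$. Pereira, Alves and Ferreira [11] simulated both models with this barrier. They found that the mound size saturates and that $\beta=1/2$, and interpreted this as independent growth of the mounds. They also suggested that the out-of-plane current of the DT model vanishes asymptotically. We know of no rigorous result on these questions.

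The kinetic barrier is marginal. A step of height $\sqrt t$ leaks particles at rate $1/\sqrt t$, so the exchanged mass is of the same order as the deposition noise. We treat this competition exactly for the DT model. We prove the exponent $1/2$, find its amplitude and the width distribution, show that the saturation of the mound size is transient, and decide when the current vanishes.

Random walks with a drift of order $1/n$ are classically related to Bessel processes [12,13]. The idea of following the variance of each colliding cluster as a Bessel process is taken from work on Keller–Segel particles [14]. Here the dimension of that process depends on the shape of the cluster, which requires an additional argument.

Section II defines the model. Section III states and proves the results, and Sec. IV gives conclusions and open problems.

## II. Models

The substrate is $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge5$ and $V=L^d$. It is initially flat, and particles land on each site at rate one. Reference [11] counts $V$ depositions as a unit of time. The two clocks differ by $O(\sqrt{t/V})$, which does not affect our results.

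A site is *bonded* if it has a strictly higher neighbor. It is a *peak* if all its neighbors are strictly lower. A particle landing on $x$ stays there if $x$ is bonded or has no bonded neighbor. Otherwise it makes up to $N_s$ attempts. In each attempt it picks a bonded neighbor $y$ at random and hops with probability

$$P(h_x-h_y)=\frac1{\max\{1,|h_x-h_y|\}}.\tag{1}$$

After a hop it is on a bonded site and stops. Thus particles never climb, bonded sites never lose particles, and only bonded sites receive them.

Let $q_{xy}$ be the probability that a particle landing on $x$ ends on $y\ne x$, and put $a_{xy}=(h_x-h_y)q_{xy}$. Each attempt lowers the particle by at most one layer on average, so $0\le\sum_ya_{xy}\le N_s$. At a peak,

$$a_{xy}=\frac1{2d}\sum_{j=0}^{N_s-1}\Big(1-\frac1{2d}\sum_{z\sim x}\frac1{h_x-h_z}\Big)^j\longrightarrow\frac\kappa2,\qquad \kappa=\frac{N_s}{d},\tag{2}$$

as the smallest drop around $x$ diverges.

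## III. Results

Let $W^2=V^{-1}\sum_x(h_x-\bar h)^2$ and $w^2=\mathbb EW^2$. The height-height correlation function is $\Gamma(\ell,t)=\mathbb E(h_x-\bar h)(h_{x+\ell}-\bar h)$, and $\xi$ is its first zero. The out-of-plane current is

$$J_z=-\frac1{dV}\sum_{x\sim y,\;h_x>h_y}D(x,y)P(h_x-h_y),$$

where $D(x,y)$ is the probability that a particle landing on $x$ makes its first attempt toward $y$. We write $\bar J(t)=t^{-1}\int_0^t\mathbb EJ_z\,ds$.

**Theorem 1.** *Let $\kappa\le1/2$ or $\kappa=1$. This includes every $N_s\le d$ for $d=1,2$, and $N_s=1$ in every dimension. Fix $L$ and put $\nu=V-1-2N_s$. As $t\to\infty$:*

*(a) The expected fraction of $[0,t]$ during which the surface has exactly one unbonded site tends to one. At such times every site has an ascending path to the same peak.*

*(b) $VW^2/t$ converges in law to a chi-squared variable with $\nu$ degrees of freedom, and $w^2/t\to\nu/V$.*

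*(c) If $d=1$, then $\xi\ge cL$ at all large times, with an absolute constant $c>0$.*

**Theorem 2.** *For $d=N_s=1$ there are absolute constants $c,C>0$ such that, for all $L$ and $t\ge2$,*

$$c\,\frac t{\ln t}-C\Big(1+\frac tL\Big)\le w^2\le t .$$

**Theorem 3.** *Under the hypothesis of Theorem 1, $\bar J(t)\to0$. If $N_s>d$, then $\limsup\bar J(t)<0$ for every $L$.*

### A. A sum rule

A *cluster* is a connected set $S$ of $k$ sites. Put $R_S^2=\sum_{x\in S}(h_x-\bar h_S)^2$, where $\bar h_S$ is the mean over $S$. Let $g_S$ be the smallest absolute height difference across the boundary of $S$, with $g_\Lambda=\infty$.

Site $x$ grows at rate $1+\sum_y(q_{yx}-q_{xy})$, and its growth changes $R_S^2$ by $2(h_x-\bar h_S)+1-1/k$. The flux across a boundary edge is at most $N_s/g_S$. Hence the generator $\mathcal L$ satisfies

$$\mathcal LR_S^2=k-1-2\sum_{x,y\in S}a_{xy}+O\Big(\frac{1+R_S}{g_S}\Big).\tag{3}$$

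For $S=\Lambda$ there is no error term, and $w^2\le t$ follows. The same computation gives $w^2\le(1+2N_s)t$ for the WV model, whose particles may climb.

### B. Diffusive limits

Take a sequence $r\to\infty$ with arbitrary initial configurations, and rescale the heights as $H_x(t)=[h_x(r^2t)-r^2t]/r$. Only increments of $H$ and differences between neighbors matter. The differences may be infinite in the limit.

In a time $o(r^2)$, no $h_x-t$ moves by more than $o(r)$, in probability. To see this, pass to a subsequence on which the rescaled initial differences converge. The edges with limit zero form clusters with $R_S=o(r)$ and $g_S\ge\gamma r$ for some $\gamma>0$. Until some height moves by $\gamma r/4$, the drift of $R_S^2$ is bounded and that of $\bar h_S-t$ is $O(1/r)$. Doob's inequality gives the claim.

Aldous' criterion [15] now gives tightness, with continuous limits. We call a *limit* any subsequential joint limit of $H$, its martingale parts $B_x$, and the time integrals of the $a_{xy}$. The bounded densities of these integrals are again written $a_{xy}(t)$.

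Site $x$ jumps $r^2t+O(r)$ times, and different sites never jump together. The $B_x$ are therefore independent standard Brownian motions. Call $S$ *isolated* if $g_S>0$. Limits have the following properties.

**(L0)** They form a compact family, invariant under diffusive rescaling. In particular, each $H_x$ moves by $O(\sqrt t)$ in probability during a time $t$, uniformly over the family.

**(L1)** While $x$ is bonded, $a_{xy}=0$ and $H_x-B_x$ is nondecreasing. While $x$ is a peak, $a_{xy}=\kappa/2$, and $u=H_x-H_y$ obeys $du\le dB_x-dB_y-\kappa\,dt/u$ for $y\sim x$. Comparison with a Bessel process of dimension $1-\kappa$, whose hitting time of zero has a known tail [16], gives

$$\Pr(x\text{ remains a peak until }t)\le C\,[u(0)^2/t]^{(1+\kappa)/2}.\tag{4}$$

**(L2)** While $S$ is isolated, $d\bar H_S=d\bar B_S+O(1/g_S)\,dt$, and Eq. (3) becomes

$$dR_S^2=[\delta_S+O(R_S/g_S)]\,dt+2\sum_{x\in S}(H_x-\bar H_S)\,dB_x,\qquad \delta_S=k-1-2\sum_{x,y\in S}a_{xy}.\tag{5}$$

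**(L3)** Given the past up to a stopping time, the future is a mixture of limits started from the current differences.

For (L3), take a bounded continuous functional $F$. By compactness, the maximum of $\mathbb EF$ over limits with given initial differences is upper semicontinuous in those differences. By the lattice Markov property, it bounds the conditional expectation of the shifted $F$ at fixed times. Approximation from above extends this to stopping times, and separation of convex sets gives (L3); compare Ref. [17]. We may therefore restart any estimate at a stopping time.

An isolated cluster is *covered* if one of its sites has a higher neighbor outside it, and *exposed* otherwise. When $\kappa=1$, exposed pairs are critical.

**Lemma.** *Let $\kappa=1$ and let $\{x,y\}$ be an exposed pair. Once $H_x=H_y$, equality persists while the pair is isolated. At almost every such time, $a_{xz}=1/4$ for all $z\sim x$, and likewise for $y$. The lattice time spent with $|h_x-h_y|$ below any fixed bound is $o(r^2)$.*

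*Proof.* Restrict to times when $g_S\ge\gamma r$. Up to errors $O(1/r)$ in its rates, $X=h_x-h_y$ is a birth-and-death chain. It leaves zero at rate one in each direction. From $|X|=n\ge1$ it moves outward at rate $1-p_n$ and inward at rate $1+p_n$, where

$$p_n=1-\Big(1-\frac1{2dn}\Big)^d=\frac1{2n}+O(n^{-2}).$$

Its reversible weights are thus symmetric and of order $1/(1+|n|)$.

Let $\varphi$ be bounded, and let $\bar\varphi$ be its weighted mean over $|n|\le m=\lfloor\varepsilon r\rfloor$. For this chain, $\mathcal Lf=(\varphi-\bar\varphi)\mathbf 1_{|n|\le m}$ is solved by summation. The solution is constant beyond $\pm m$, and

$$|f(n+1)-f(n)|\le C(1+|n|)\sum_{j=|n|}^m\frac1{1+j}\le Cm .$$

Over a time $O(r^2)$, Dynkin's formula gives $\int[\varphi(X)-\bar\varphi]\mathbf 1_{|X|\le m}\,dt=O(\varepsilon r^2)$.

The weights are not summable, so $\bar\varphi\to[\varphi(\infty)+\varphi(-\infty)]/2$ when these limits exist. Apply this to $a_{xz}$, whose limits are $1/2$ and $0$, and to the indicator of a bounded interval. Letting $r\to\infty$ and then $\varepsilon\to0$ proves the last two statements.

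Now $\delta_S=0$ almost everywhere, whether or not $H_x=H_y$. A Girsanov transformation removes the remaining drift in Eq. (5). Then $R_S^2$ is a nonnegative local martingale, so it is absorbed at zero. ∎

### C. Relaxation of clusters

Assume the hypothesis of Theorem 1. A *plateau* is a maximal cluster on which $H$ is constant, and a *summit* is an exposed plateau. A peak is a summit with one site.

A covered cluster is *relaxed* if it contains no summit. An exposed cluster is *relaxed* if it contains exactly one summit; when $\kappa=1$ and $k\ge2$, we also require that this summit is not a peak. Flat clusters are relaxed. A small perturbation cannot reduce the number of summits or destroy a peak, so the relaxed configurations form a closed cone.

**Proposition.** *In every limit, each cluster $S$ with $k\ge2$ has the following properties.*

*(i) The times at which $S$ is a plateau have measure zero, unless $\kappa=1$ and $S$ is a two-site summit.*

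*(ii) Once relaxed, $S$ stays relaxed while it is isolated.*

*(iii) There are $\lambda,C>0$ such that the following holds for every $M\ge2$. If $R_S(0)\le1$ and $g_S(0)$ is large enough in terms of $M$, then with probability at least $1-CM^{-\lambda}$, $S$ relaxes before time $M^2$ and before $R_S$ reaches $M$.*

The exposed pair with $\kappa=1$ is handled by the Lemma and by the bound in Step 2 below. For all other clusters we use induction on $k$.

**Step 1: behavior while $R_S>0$.** At a stopping time with $R_S>0$, the plateaus in $S$ are smaller clusters. They are flat, so by (ii) they stay relaxed for a positive time. Apply this at the first time $S$ ceases to be relaxed, and at the first time a given site becomes a peak. While $S$ is isolated and $R_S>0$, we obtain:

* **(α)** If $S$ is relaxed, it stays relaxed.
* **(β)** A new peak can arise only if $\kappa<1$, and only from a summit with several sites.

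By (i) for smaller clusters, at almost every such time all plateaus are single sites, except for two-site summits when $\kappa=1$. Hence (L1) and the Lemma determine $\delta_S$. If $S$ is relaxed, then $\delta_S\ge\delta_0$, with $\delta_0$ given below.

In the table, $\Delta$ is the largest degree in $S$. The quantity $\Delta_2$ is the largest sum of the degrees of two adjacent sites, and $\Delta_2\le k$ because the lattice has no triangles.

| Cluster | $\delta_0$ | $\delta_0<2$ only if |
|---|---|---|
| covered | $k-1$ | $k=2$ |
| exposed, $\kappa\le1/2$ | $k-1-\kappa\Delta$ | $S$ is a star with $k\le4$ |
| exposed, $\kappa=1$, $k\ge3$ | $k-1-\Delta_2/2$ | $k\le4$, or $k=\Delta_2=5$ |

Put $\theta=\max\{2-\delta_0,0\}$. In every case $\theta<2$. We next prove (iii) with $\lambda>\theta$. The exposed pair with $\kappa\le1/2$ is always relaxed, so any $\lambda$ works for it. In all other cases the table gives $\theta<1+\kappa$.

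**Step 2: proof of (iii) when $\theta>0$.** An unrelaxed $S$ contains a peak, and no new peak can arise while it is unrelaxed:

* For a covered pair this is immediate.
* For $\kappa\le1/2$, a star is unrelaxed exactly when at least two leaves are above the center. Its summits are then these leaves, and (β) applies.
* For $\kappa=1$, two summits with several sites would contain two disjoint edges that no edge joins. Connectivity excludes this for $k\le4$, and for $k=\Delta_2=5$ it would force a triangle. Again (β) applies.

So if $S$ is unrelaxed throughout $[0,t]$, one of its sites is a peak throughout $[0,t]$. Use Eq. (4) with $t=M^{2-\varepsilon}$.

Itô's formula and Eq. (5) give $\mathbb E(1+R_S^2)^p\le C_p(1+t)^p$ for the process stopped at $R_S=M$ or $g_S=M$. Thus $R_S$ reaches $M$ by time $M^{2-\varepsilon}$ with probability smaller than any power of $1/M$. By (L0), a large $g_S(0)$ keeps $g_S$ large with the required probability. This proves (iii) for every $\lambda<1+\kappa$.

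**Step 3: proof of (iii) when $\theta=0$.** It suffices to find $T\ge2$ and $c>0$ such that, from $R_S\le1$ and large $g_S$, the cluster relaxes with probability at least $c$ before time $T$ and before $R_S$ reaches $T$. Repeating this trial at the scales $T^j$ then gives some $\lambda>0$.

Call $S$ *split* if a proper subcluster $U$ lies above the rest by a gap much larger than $R_U$ and $R_{S\setminus U}$. If $S$ is covered, we require $U$ to be one site with a higher neighbor outside $S$. If $S$ is exposed and $\kappa=1$, we require $|U|\ge2$.

In a split cluster, every component of $S\setminus U$ is covered. By (ii), (iii) and (L0), these components and $U$ all relax before any gap closes, with probability at least $1/2$. At that moment $S$ is relaxed.

It remains to produce a split cluster. Adding a bounded drift to $B$ for a bounded time changes the law by a density with bounded second moment. So it is enough to succeed with probability $1/2$ under such a drift.

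*Covered clusters.* Let $z\in S$ have a higher outside neighbor. Add a large drift $A$ to $B_z$ for unit time. With $\alpha^2=1-1/k$ and $Y=(H_z-\bar H_S)/\alpha$, we have

$$R_S^2=Y^2+R_{S\setminus z}^2 .$$

By (L1) and (L2), $Y(1)\ge\alpha A-O(1)$. Itô's formula for $(1+R_S^2)^{1/2}$ gives $R_S\le\alpha A+O(1)$ up to time one. Both error terms are bounded in probability uniformly in $A$, provided $g_S$ is large in terms of $A$. Hence $R_{S\setminus z}(1)=O(\sqrt A)$, and $S$ is split with $U=\{z\}$.

*Exposed clusters.* If $\kappa=1$, first wait for a large fixed time. By Eq. (4) and (β), with probability at least $1/2$ the cluster has either relaxed or lost all its peaks, while $R_S$ stays bounded. For either value of $\kappa$, rescale so that $R_S=1$.

Fix a finite sequence $1\gg\varepsilon_1\gg\varepsilon_2\gg\cdots$ with more intervals $(\varepsilon_{j+1},\varepsilon_j]$ than $S$ has edges. One of these intervals contains no absolute edge difference. The edges with difference at most $\varepsilon_{j+1}$ divide $S$ into at least two smaller clusters, separated by gaps above $\varepsilon_j$.

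Let $U$ be the one containing a highest site. All its neighbors are lower, and $|U|\ge2$ if $\kappa=1$. For a time $\varepsilon_{j+1}^2$, add the drift $A/\varepsilon_{j+1}^2$ to every $B_x$ with $x\in U$. This leaves Eq. (5) unchanged for each of the smaller clusters.

By (L2), with high probability their heights move by $O(\varepsilon_{j+1})$, apart from the imposed rise of $U$. No gap closes, and $U$ ends at least $A-O(1)$ above the rest. Thus $S$ is split.

**Step 4: counting passages on the lattice.** Choose $\theta<\theta_1<\theta_2<\lambda$ with $\theta_1<2$. Fix the signs of the boundary edges of $S$. A lattice configuration is *good* if its distance from the relaxed cone is at most $\varepsilon R_S$, and *bad* otherwise.

Put $s_j=M^js_0$. A *passage* at level $j\ge1$ starts when $R_S$ reaches $s_j$ and ends when it reaches $s_{j-1}$ or $s_{j+1}$. A passage at level $0$ ends when $R_S$ reaches $s_1$. Overshoots are at most one. We call a passage good or bad according to its initial configuration.

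For large $M$ and suitable $\varepsilon,s_0,K$, the following bounds hold as long as $g_S\ge Ks_j$.

1. A passage has mean duration at most $Cs_j^2$.
2. For $j\ge1$, it ends upward in a bad configuration with probability at most $p=M^{-\theta_2}$.
3. For $j\ge1$, a good passage ends upward in a good configuration with probability at least $M^{-\theta_1}$.
4. For $j=0$, it ends in a good configuration with probability at least $c>0$.

For $j\ge1$, compactness reduces these bounds to limits with $g_S=\infty$. Between $1/M$ and $M$, the process $R_S$ has bounded drift and unit noise. This gives item 1 and the convergence of exit probabilities. Item 2 follows from (iii) and (α), for any fixed $\varepsilon$.

For item 3, take $\theta'\in(\theta,\theta_1)$ and a relaxed initial state with $R_S=1$. By Step 1, $R_S^{\theta'}$ is a submartingale until exit. The exit is therefore upward with probability at least $(1-M^{-\theta'})M^{-\theta'}\ge3M^{-\theta_1}$. For small $\varepsilon$ and large $s_0,K$, this probability is at least $2M^{-\theta_1}$ from every good lattice configuration. Subtracting item 2 gives item 3.

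At level $0$ we prescribe a bounded sequence of depositions, which has probability bounded below in unit time. First flatten $S$ by filling lowest sites adjacent to higher ones in $S$. Then grow one site $x$ repeatedly:

* If $S$ is covered, take $x$ with a higher outside neighbor.
* If $S\neq\Lambda$ is exposed, take $x$ with an outside neighbor. Its particles can always try that step and fail.
* If $S=\Lambda$, add one particle to a site $o$, one to each neighbor of $o$, a second to $o$, and a second to a neighbor $x$. Now $x$ has a step of height two and can grow in the same way.

For exposed clusters with $\kappa=1$, alternate between $x$ and a neighbor in $S$, taking $o$ in the last case. The final configuration is within a bounded distance of the relaxed cone. This proves items 1 and 4 at level $0$.

Now stop at the first time $\zeta$ when $R_S\ge s_n$ or $g_S<Ks_n$. By item 3, each good passage at level $j$ begins an uninterrupted climb to $\zeta$ with probability at least $M^{-\theta_1(n-j)}$. The mean number of these passages is thus at most $M^{\theta_1(n-j)}$. By item 4, the same bound holds up to a constant for all passages at level $0$.

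The remaining passages form runs of consecutive bad passages. Each run begins initially or just after a passage already counted. Along a run, item 2 shows that $(2p)^{-j}$ contracts in mean by a factor $1/2+2p\le3/4$. A run begun at level $i$ therefore has on average at most $4\min\{1,(2p)^{j-i}\}$ passages at level $j$.

For large $M$ we have $2pM^{\theta_1}\le1/2$. Summing over $i$ gives

$$\mathbb E\,\#\{\text{passages at level }j\text{ before }\zeta\}\le C\,(s_n/s_j)^{\theta_1}.\tag{6}$$

**Step 5: proof of (i) and (ii).** Consider a limit with $R_S(0)=0$ and $g_S(0)>0$. Choose $s_n$ comparable to a small multiple of $r$. Equation (6), item 1 and Fatou's lemma give two bounds up to a positive stopping time:

* The mean time spent with $R_S\le s$ is $O(s^{2-\theta_1})$.
* The mean number of excursions from $0$ that reach $s$ is $O(s^{-\theta_1})$.

The first bound shows that no time is spent at $R_S=0$. By continuity, finitely many restarts cover any bounded set of times with $R_S=0$ and $g_S$ bounded below. This proves (i).

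Suppose that an excursion is unrelaxed at a time when $R_S>s'$. By (α), it has been unrelaxed since it left zero. By iteration of (iii), an excursion that reaches $s\ll s'$ continues to $s'$ without relaxing with probability at most $C(s/s')^{\theta_2}$. The probability that such an excursion exists is thus $O(s^{\theta_2-\theta_1})$, which vanishes as $s\to0$.

Hence $S$ stays relaxed for a positive time after $R_S=0$. Together with (α) and the closedness of the cone, this proves (ii). ∎

### D. Morphology and interface width

*Proof of Theorem 1.* A flat substrate gives $R_\Lambda(0)=0$ in every limit. By (ii), $\Lambda$ is relaxed at all times.

By (i), at almost every time the unique summit is a peak if $\kappa\le1/2$ and a pair if $\kappa=1$, and all other sites are bonded. By the Lemma, the two lattice heights of the pair are equal only for a vanishing fraction of time. This proves (a).

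In both cases $\sum_{x,y}a_{xy}=N_s$ almost everywhere. Equation (5) then identifies $R_\Lambda^2$ as a squared Bessel process of dimension $\nu$ started at zero. Its law is unique, and at time one it is chi-squared with $\nu$ degrees of freedom [16]. Integrating Eq. (3) gives the convergence of the mean. This proves (b).

For (c), note that downhill hops cannot increase the sum of a convex function of the heights. Comparing each deposition with one that does not move gives

$$\frac d{dt}\mathbb E(h_x-t)^4\le6t+1 .$$

Thus second moments converge, and $Z_x=H_x(1)-\bar H(1)$ satisfies $\mathbb EZ_x^4\le C$ uniformly in $L$.

The profile $Z$ has one summit. After truncation to $[-A,A]$, its total variation around the ring is at most $4A$. The truncation error has mean square at most $C/A^2$. Therefore

$$\mathbb E(Z_{x+\ell}-Z_x)^2\le16A^2\ell/L+8C/A^2 .$$

Also $\mathbb EZ_x^2=1-3/L\ge2/5$. Choosing $A$ large and then $c$ small gives $\liminf\Gamma(\ell,t)/t>0$ for all $\ell\le cL$. ∎

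### E. Large substrates

*Proof of Theorem 2.* The upper bound follows from Eq. (3). For the lower bound we may assume that $L$ is large.

Divide the lattice profile into *terraces*, the maximal intervals of constant height. A terrace is a *top*, a *step* or a *bottom* if it has two, one or no lower neighbors. Tops and bottoms are equally numerous.

Assign to a terrace of width $\ell$ the credit $\ell-2\sum a_{xy}$, summing over its sites $x$. Then transfer one unit from each bottom to a top.

| Terrace | top, $\ell=1$ | top, $\ell\ge2$ | step, $\ell=1$ | step, $\ell=2$ | step, $\ell\ge3$ | bottom |
|---|---|---|---|---|---|---|
| $\sum a_{xy}$ | $1$ | $2$ | $0$ | $1/2$ | $1$ | $0$ |
| credit | $0$ | $\ell-3$ | $1$ | $1$ | $\ell-2$ | $\ell-1$ |

The flat ring has credit $L$. By Eq. (3), $\mathcal LR_\Lambda^2$ is the total credit minus one. Only tops of width two have negative credit, and we compensate for them with a correction $\Phi$.

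Give a top of width two, with drops $a\le b$, the weight $\phi$ listed below. A side with drop $1$ destroys the top at rate at least $2$. A side with drop $n\ge2$ destroys it at rate $1-1/n$, and that drop decreases at rate at least $1+1/n$. These rates give the last row.

| $(a,b)$ | $(1,1)$ | $(1,2)$ | $(1,{\ge}3)$ | $(2,2)$ | $(2,{\ge}3)$ | $(3,3)$ | $(3,{\ge}4)$ | $(4,4)$ | $({\ge}4,{\ge}5)$ |
|---|---|---|---|---|---|---|---|---|---|
| $\phi$ | .26 | .38 | .38 | .59 | .59 | .65 | .65 | .665 | .665 |
| mean loss rate $\ge$ | 1.04 | 1.13 | 1.01 | 1.22 | 1.003 | 1.02 | 1.0008 | 1.03 | 1.03 |

Each loss rate exceeds the deficit of one.

Also give weight $0.048$ to each *notch*, meaning a bottom of width two lying one layer below a peak on each side. A notch is destroyed at rate at least $3$. Let $\Phi$ be the sum of all weights.

A top of width two is created only when a site one layer below a peak grows, and that site is not a bottom of width one. A notch is created in only two ways:

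* from the height pattern $(1,0,-1,1)$, at rate $5/4$;
* by growth of the third site of a terrace lying one layer below a peak, at rate at most one.

Charge each creation to the terrace lying one layer below the peak.

| Terrace | Upper bound on net rate of weight creation | Credit |
|---|---|---|
| step, $\ell=1$, lower drop $1$ | $\frac32(.59)+\frac54(.048)=.945$ | $1$ |
| other step, $\ell=1$ | $\frac32(.665)=.9975$ | $1$ |
| step, $\ell=2$ | $2(.38)=.76$ | $1$ |
| step, $\ell\ge3$ | $\frac52(.38)+.048=.998$ | $\ell-2$ |
| notch | $3(.38)-3(.048)=.996$ | $1$ |
| other bottom, $\ell=2$ | $\frac32(.38)=.57$ | $1$ |
| bottom, $\ell=3$ | $4(.38)=1.52$ | $2$ |
| bottom, $\ell\ge4$ | $2(.998)=1.996$ | $\ell-1$ |

Every credit exceeds its charge. A top of width three has zero credit, but it creates two steps of width one at rate one, and such steps are destroyed at a bounded rate. Subtract from $\Phi$ a small multiple of the number of steps of width one.

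Let $Q$ count the sites that are neither peaks nor bottoms of width one. We have shown that $\mathcal L(R_\Lambda^2-\Phi)\ge cQ-1$, with $|\Phi|\le CL$. Hence

$$\mathbb E\int_0^tQ\,ds\le C(Lw^2+L+t).\tag{7}$$

It remains to bound $Q$ from below. Put $u_x=\min_{y\sim x}(h_x-h_y)$ and $m=\lceil4\sqrt t\,\rceil$. Define $f(u)=0$ for $u\le0$ and

$$f(u+1)-f(u)=(2u+1)\sum_{j=u+1}^m\frac{2j}{4j^2-1},\qquad u\ge0 .$$

At a peak, $u_x$ increases at rate at most $1-1/(2u_x)$ and decreases at rate at least $1+1/(2u_x)$. Thus $\mathcal Lf(u_x)\le-1$ for $1\le u_x\le m$, and $\mathcal Lf(u_x)\le0$ for $u_x>m$.

New peaks appear at total rate at most $Q$, and each adds $f(1)\le C\ln t$. Since $f\ge0$ and $f(u_x)=0$ initially,

$$\mathbb E\int_0^t\#\{x:1\le u_x\le m\}\,ds\le C\ln t\;\mathbb E\int_0^tQ\,ds .$$

The bound $w^2\le t$ shows that on average at most $4Lt/m^2\le L/4$ peaks have $u_x>m$. Finally, $L\le2\,\#\{\text{peaks}\}+2Q$, because tops and bottoms are equally numerous. Together these give $\mathbb E\int_0^tQ\,ds\ge cLt/\ln t$, and Eq. (7) completes the proof. ∎

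### F. Out-of-plane current

*Proof of Theorem 3.* Under the hypothesis of Theorem 1, property (i) and the Lemma show that every edge spends a vanishing fraction of time below any fixed height difference. Equation (1) then gives $\bar J\to0$.

Now let $\kappa>1$. Keep $u_x$ as above and consider $\Psi=\sum_x(u_x-1)_+^2$. Sites with $u_x\le0$ do not contribute to $\mathcal L\Psi$, and sites with $u_x=1$ contribute at most one.

For $u=u_x\ge2$, let $y$ be a highest neighbor of $x$ and put $q=q_{xy}$. Site $x$ grows at rate at most $1-q$, and $y$ grows at rate at least $1+q$. All other events leave $u$ unchanged or reduce it. Hence

$$\mathcal L(u_x-1)^2\le2-4q(u-1).$$

By Eq. (2), the right side is at most $-(\kappa-1)$ once $u$ exceeds a constant $K=K(d,N_s)$. Since $\Psi\ge0$ and $\Psi(0)=0$,

$$(\kappa-1)\,\mathbb E\int_0^t\#\{x:u_x>K\}\,ds\le2\,\mathbb E\int_0^t\#\{x:1\le u_x\le K\}\,ds .$$

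Each peak with $u_x\le K$ contributes at least $1/(2dK)$ to $dV|J_z|$. So $|\bar J|$ is at least a constant, independent of $L$, times the time-averaged density of peaks.

Every increase of $\max_xh_x$ leaves a peak that survives until the next deposition. There are on average at least $t$ such increases by time $t$. A peak is therefore present for a mean time of at least $(t-1)/V$, and $\limsup\bar J<0$. ∎

## IV. Conclusions

We have determined the long-time state of the DT model with a kinetic barrier for $N_s\le d$ on chains and square lattices. The width never saturates, even on a finite substrate, and the exponent $\beta=1/2$ observed in Ref. [11] is exact. The mounds, however, are not independent. At the scale of the width, deposition noise can remove a summit but cannot create a new one, so only one survives.

The current has a sharp threshold. It vanishes for the simulated cases $(d,N_s)=(1,1),(2,1),(2,2)$, for which Ref. [11] extrapolated small negative values. It does not vanish for $(1,2)$, $(1,10)$ or $(2,10)$ on any finite substrate.

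Several questions remain open. Theorems 1 and 3 take $t\to\infty$ at fixed $L$ and give no rate, so they are compatible with a plateau in $\xi$ over the simulated times. The opposite order of limits is treated only for $d=N_s=1$, up to a logarithm. In two dimensions, a single summit does not by itself imply that $\xi$ is of order $L$. For $N_s>d$ we have not determined the morphology, and for the WV model we obtain only $\beta\le1/2$, because its bonded sites can lose particles.
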